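# Crunching with a Tracking Field: Selecting a Small Cosmological Constant from $10^{12}$ GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small cosmological constant (CC) can be selected without eternal inflation if regions with a large vacuum energy $\Lambda^4$ collapse early. The existing realization of this idea works only for $\Lambda\lesssim\sqrt{T_0M_{\rm Pl}}\sim$ TeV, where $T_0$ is today's temperature. We remove this limit with a weakly coupled, technically natural sector of two scalars. One rolls on a scaling solution, and its motion holds the other away from a runaway to negative energy. When vacuum energy dominates, the first field slows down and the second is released. In a controlled expansion we show that this happens in every Hubble volume within eight de Sitter times, whatever the state of the second field, while our own patch survives for at least 17 Gyr. The end of the expansion is calculable up to $\Lambda\simeq10^{12}$ GeV. No parameter is tied to the meV scale, and no new physics is needed at the weak scale.

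## 1 Introduction

The observed vacuum energy, $\Lambda_{\rm obs}^4\simeq(2.3\ {\rm meV})^4$, lies far below the contributions of known particles [1]. An explanation based on cosmological dynamics faces three questions:

1. **How large a CC can it handle?** Contributions above some scale $\Lambda_{\max}$ must be removed by other means. If $\Lambda_{\max}$ is below the reach of colliders, some tuning remains.
2. **Does it avoid eternal inflation?** If not, its predictions depend on a choice of measure.
3. **Is the observed scale an input?** Ideally no parameter should be adjusted to the present state of the universe.

The anthropic argument [2] allows any $\Lambda_{\max}$, but regions with a positive CC inflate forever. Relaxation models in the tradition of Abbott [3] can avoid this, at the price of emptying the universe. Ref. [4] refills it by violating the null energy condition and reaches about a TeV. Ref. [5] reaches 10 MeV in its minimal form, and well above a TeV with further stages, but assumes a cosmological bounce.

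Bloch, Csáki, Geller and Volansky (BCGV) [6] found a route that needs neither. A finite period of inflation populates a landscape, and a hidden sector then makes every patch with a large CC crunch. Their hidden sector is a supercooled conformal field theory, whose decay rate they estimate by dimensional analysis. They obtain

$$\Lambda_{\max}\lesssim\sqrt{T_0M}\sim{\rm TeV},\tag{1}$$

where $M=2.4\times10^{18}$ GeV is the reduced Planck mass. Limits on dark radiation lower this to about 300 GeV, which leaves a sub-percent tuning. Crunching has since been applied to the Higgs mass [7], but to our knowledge the bound (1) has not been raised.

In this paper we keep the framework of BCGV and replace the crunching sector. With $H_\Lambda=\Lambda^2/\sqrt3M$, we find that a homogeneous patch stops expanding before $t=6.1/H_\Lambda$. Even if the field that triggers the collapse is arbitrarily inhomogeneous, the instability reaches every comoving worldline before $t=8/H_\Lambda$. This holds up to

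$$\Lambda_{\max}\simeq f\left(\frac{\Lambda_{\rm UV}}{\sqrt3M}\right)^{1/2}\simeq10^{12}\ {\rm GeV},\tag{2}$$

where $f$ and $\Lambda_{\rm UV}$ are a field scale and the cutoff of the new sector. The temperature $T_0$ no longer appears, and $\Lambda_{\max}$ rises by nine orders of magnitude. The time bounds are derived at leading order in two small parameters, which equal $10^{-2}$ and about $10^{-3}$ in our benchmark. Eq. (2) is an estimate of where the effective theory ends.

Several of our ingredients are known. Scaling solutions of exponential potentials are standard [8]. So are the force exerted on a heavy field by a kinetically coupled rolling field [9], instabilities caused by field-space curvature [10], and collapse driven by a negative potential [11]. Refs. [4,5] use the velocity of a rolling field to sense the Hubble rate. Our local argument adapts the test-function method for nonlinear wave equations [12]. What is new is their combination into a trigger with no preferred scale, and the resulting bounds.

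Sec. 2 explains the idea and Sec. 3 defines the model. Sec. 4 derives the stability of our patch and the collapse of the others. We obtain $\Lambda_{\max}$ in Sec. 5, discuss signatures in Sec. 6 and initial conditions in Sec. 7, and conclude in Sec. 8. The appendices contain the longer calculations and a list of caveats.

## 2 Basic Concept

As in [6], the theory has three parts:

1. **An inflationary sector**, which inflates for a finite time and reheats the universe.
2. **A scanning sector**, which populates spatially flat patches with vacuum energies between $-\Lambda_{\max}^4$ and $\Lambda_{\max}^4$.
3. **A crunching sector**, which ends the expansion of a patch soon after its vacuum energy dominates.

The bound (1) comes from the third part. The false vacuum of BCGV is protected by its temperature. It is still intact around us, so the scale at which it decays is below $T_0$, and its decay rate per volume is at most of order $T_0^4$. Completing the transition requires a rate above $H_\Lambda^4$. Hence $H_\Lambda\lesssim T_0$.

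To evade this, the rate of the instability should follow the Hubble rate. A field $\phi$ with a steep exponential potential $W(\phi)$ provides such a scale, because it keeps $W\propto H^2$ during radiation and matter domination. It also detects acceleration. Its ratio of kinetic to potential energy,

$$s\equiv K/W,$$

is 2 in radiation domination and 1 in matter domination, but it falls to zero in de Sitter space. None of these values depends on the size of $H$.

We therefore let two forces compete on a second field $\sigma$. A potential force proportional to $W$ pulls it toward negative energy. A centrifugal force proportional to $K$ holds it back. An equilibrium exists only while $s$ exceeds a constant $\alpha$. Once $s<\alpha$ there is no barrier, and $\sigma$ falls classically at a rate that is a large fixed multiple of $H$.

## 3 The Crunching Sector

### 3.1 The Model

We take two scalars, minimally coupled to gravity, with

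$$\mathcal L=\tfrac12(\partial\sigma)^2+\tfrac12e^{-2\sigma/\ell}(\partial\phi)^2-V,\tag{3}$$

$$V=W\left[1-\beta\sinh\frac\sigma f\right]+\frac{\beta W^2}{2W_1}e^{\sigma/f},\qquad W=W_1e^{-\phi/F}.\tag{4}$$

The field space is a hyperbolic plane of curvature radius $\ell$. Its isometries are broken only by $V$, which makes the potential technically natural (App. C). The last term in $V$ closes the runaway direction when $W>W_1$. It protects the primary inflation (Sec. 7) and is negligible afterwards.

Define

$$\chi=\frac\sigma f,\qquad\eta=\frac f\ell,\qquad\alpha=\frac\beta{2\eta},\qquad\kappa^2=\frac{F^2}{\ell f}.$$

We set $\alpha=1/4$ and use the benchmark

$$F=7\times10^{16}\ {\rm GeV},\quad\ell=10^{16}\ {\rm GeV},\quad f=10^{14}\ {\rm GeV},\quad\Lambda_{\rm UV}=4\times10^{14}\ {\rm GeV}.\tag{5}$$

Thus $\eta=10^{-2}$, $F^2/M^2=8\times10^{-4}$ and $\kappa=70$.

### 3.2 The Reduced Equations

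Let $K=\frac12e^{-2\sigma/\ell}(\partial\phi)^2$ and $\Box=\partial_t^2+3H\partial_t-\nabla^2/a^2$. The time scale on which $\phi$ responds to its potential is $\tau=F/\sqrt W$. For $W\ll W_1$ the field equations are

$$\Box\chi=\frac{2\kappa^2}{\tau^2}\left(\alpha\cosh\chi-s\right),\tag{6}$$

$$\nabla_\mu\left(e^{-2\eta\chi}\partial^\mu\phi\right)=\frac WF\left(1-2\alpha\eta\sinh\chi\right).\tag{7}$$

We expand in $\eta$ and $F^2/M^2$ at fixed $\alpha$ and $\kappa$. At leading order the expansion of the universe is set by radiation, matter and $\Lambda$. Eq. (7) becomes $\Box\phi=W/F$, and $\chi$ obeys the nonlinear equation (6) with given functions $s(t)$ and $\tau(t)$. We call these the reduced equations.

The growth of $\sinh\chi$ during the fall does not spoil the expansion. Adding $f^2/F$ times (6) to (7) gives

$$\nabla_\mu\left(e^{-2\eta\chi}\partial^\mu\phi+\frac fF\partial^\mu\sigma\right)=\frac WF\left(1+2\alpha\eta e^{-\chi}-2\eta s\right),\tag{8}$$

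in which $e^{\chi}$ has cancelled. For positive $\chi$, the reduced equations therefore hold as long as $\eta\chi\ll1$ and $|\partial\sigma|\ll(F/f)\dot\phi$.

### 3.3 The Tracking Field

Put $v=\dot\phi/\sqrt W>0$, so that $s=v^2/2$. The reduced equation for a homogeneous $\phi$ reads

$$\dot\tau=\frac v2,\qquad\dot v=-3Hv+\frac{1+v^2/2}\tau.\tag{9}$$

Let $\epsilon=-\dot H/H^2$ and $\zeta=(1+s)/(vH\tau)$. For constant $\epsilon$ the attractor is the scaling solution [8],

$$\zeta=3,\qquad s=\frac\epsilon{3-\epsilon},\qquad\Omega_X=\frac{2\epsilon F^2}{M^2},\tag{10}$$

where $\Omega_X$ is the energy fraction of the crunching sector.

For any mixture of radiation, matter and a positive CC, $\epsilon$ decreases with time. To control the transitions between eras, we fix a number $s_0$ and define

$$\mathcal E_{s_0}=2\left(\zeta-3-3\ln\frac\zeta3\right)+3\ln\frac{1+s}{1+s_0}-\epsilon\ln\frac s{s_0}.\tag{11}$$

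App. A shows that if $s<s_0$ and $\mathcal E_{s_0}<0$ at one time, then at all later times

$$s<s_0,\qquad\left(\frac{1+s}{1+s_0}\right)^3<\left(\frac s{s_0}\right)^\epsilon.\tag{12}$$

On a scaling solution the hypothesis holds for every $s_0$ above the scaling value of $s$.

We assume that early in the radiation era $\phi$ is near the scaling solution, in the sense that $s<9/2$ and $\mathcal E_{9/2}<0$. This is a wide neighborhood: at $\zeta=3$ it includes $1\le s<9/2$. It follows that $v<3$ at all later times. Sec. 7 explains how this initial state arises.

## 4 The Crunching Instability

### 4.1 Stability Until Today

For $s>\alpha$, Eq. (6) has a stable equilibrium with

$$\chi_*=-\operatorname{arccosh}\frac s\alpha,\qquad m_\sigma^2=\frac{2\kappa^2}{\tau^2}\sqrt{s^2-\alpha^2}.\tag{13}$$

We need to show that $s$ has stayed above $1/4$ in our patch.

Deviations from the scaling solution decay as $a^{-(3-\epsilon)/2}$ (App. A). They are negligible well before matter-radiation equality, so we may take $s_0\to2$ in (12). While $\epsilon\ge3/2$, this gives $(1+s)^2/9\le s/2$, that is,

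$$\tfrac12\le s\le2.\tag{14}$$

The same inequality shows that $s$ cannot reach $1/4$ until $\epsilon<3\ln2.4/\ln8<1.27$.

During matter domination the transient from equality decays to the percent level. To this accuracy we can apply (12) again with $s_0\to1$, which gives $v\le\sqrt2$ and $\tau\le t/\sqrt2$. Since $1+v^2/2\ge\sqrt2\,v$, Eq. (9) implies

$$\frac{\dot v}v\ge-3H+\frac2t.$$

Thus $va^3/t^2$ does not decrease. For matter and a CC, $a^3\propto\sinh^2y$ with $y=3H_\Lambda t/2$, and so

$$s\ge\left(\frac y{\sinh y}\right)^4.\tag{15}$$

Today $\Omega_\Lambda=0.7$ and $y=1.21$, which gives $s\ge0.39$. The right side stays above $1/4$ until $y=1.49$, or $t=17$ Gyr.

The field $\sigma$ follows its equilibrium adiabatically, because $\tau\le t$ and $s\ge0.39$ give $m_\sigma t>50$ up to the present. Oscillations about $\chi_*$ decay as $(a^3m_\sigma)^{-1/2}$. The action for tunneling through the barrier scales as $f^2/m_\sigma^2$. This exceeds $10^9$ whenever $W<W_1$, for the value of $W_1$ chosen in Sec. 7, so tunneling is negligible.

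### 4.2 The Slowdown

Consider now any patch with a positive CC and any mixture of radiation and matter. In this subsection and the next we set $H_\Lambda=1$.

The Friedmann equations give $\dot H\le-\frac32(H^2-1)$, so $1\le H\le\coth y$. From (9), the quantity $u=d\tau^2/dt=\tau v$ obeys

$$\dot u+3Hu=1+v^2\ge1.$$

Since $u\ge0$, it follows that $\frac d{dt}(u\sinh^2y)\ge\sinh^2y$. Integrating twice,

$$\tau^2\ge\tfrac29\left(y\coth y-1\right)\ge\frac t3-\frac29.\tag{16}$$

Hence $\tau$ reaches 1 at a time $t_a\le11/3$. Also $t_a\ge2/3$, because $\dot\tau<3/2$.

After $t_a$ we have $\tau\ge1$, and therefore

$$\dot v\le-g(v),\qquad g(v)=3v-1-\tfrac12v^2.$$

The function $g$ is positive on $[\frac12,3]$. So $v$ lies below the solution of $\dot v=-g(v)$ that starts from 3 at $t_a$. For that solution, the time to reach $1/2$ and the corresponding integral of $v$ are

$$\int_{1/2}^3\frac{dv}g=\frac1{\sqrt7}\ln\frac{\sqrt7+5/2}{\sqrt7-5/2}=1.347,\qquad\int_{1/2}^3\frac{v\,dv}g=3(1.347)-\ln\frac{28}3=1.81.$$

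Put $t_b=t_a+1.347$, so that $2<t_b<5.02$. Then $\tau(t_b)<1.91$, and $v\le1/2$ from $t_b$ on. On the interval $I=[t_b,t_b+1]$ we conclude that

$$s\le\frac\alpha2,\qquad\tau<2.16,\qquad1\le H<1.005.\tag{17}$$

### 4.3 A Runaway in Every Hubble Volume

We insert (17) into (6) and use $\cosh\chi-\frac12\ge\frac12(1+\chi^2)$. On $I$ this gives

$$\Box\chi\ge\mu^2(1+\chi^2),\qquad\mu^2=\frac{\alpha\kappa^2}{2.16^2}.\tag{18}$$

Choose any comoving ball whose physical radius at the end of $I$ is $5/6$. Suppose that $\chi$ is regular in this ball throughout $I$.

Let $\Theta\ge0$ be a function on this spacetime region that vanishes on its boundary, together with its first derivatives. Multiply (18) by $\Theta$ and integrate by parts with the measure $dt\,d^3x$:

$$\mu^2\int\Theta(1+\chi^2)\le\int\chi\,D\Theta,\qquad D\Theta\equiv\ddot\Theta-3\partial_t(H\Theta)-\frac{\nabla^2\Theta}{a^2}.$$

Pointwise, $\chi D\Theta\le\mu^2\Theta\chi^2+(D\Theta)^2/(4\mu^2\Theta)$. The terms containing $\chi$ then cancel, leaving

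$$2\mu^2\le\|D\Theta\|,\qquad\|h\|^2\equiv\frac{\int h^2/\Theta}{\int\Theta}.\tag{19}$$

App. B gives a function with $\|D\Theta\|<371$. But $2\mu^2>385$ for every $\kappa\ge60$, and $2\mu^2=525$ in the benchmark. This is a contradiction, so the reduced solution must diverge in the ball by the end of $I$.

The divergence is toward positive $\chi$. Indeed, the source in (6) is bounded below, and the retarded Green function of $\Box$ is non-negative for $\epsilon\le2$. The latter follows because $a\chi$ obeys a flat-space wave equation in conformal time with squared mass $-(2-\epsilon)a^2H^2\le0$.

Light from the edge of the ball reaches its center within a further time $\Delta t=1.81$, since $(1-e^{-1.005\Delta t})/1.005>5/6$. The center was arbitrary. Restoring units, **every comoving worldline has a runaway in its causal past by**

$$t=(5.02+1+1.81)/H_\Lambda<8/H_\Lambda.\tag{20}$$

The argument used no information about the state of $\sigma$. No fluctuation, defect or fragmentation of that field can keep a region inflating. Runaways elsewhere do not affect the reasoning, because by causality the reduced equations hold in any past light cone that does not yet contain one.

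### 4.4 From Runaway to Collapse

The late part of the fall lies outside the reduced equations. For a homogeneous patch we can treat it exactly, including gravity.

Let $Q=\dot\sigma$ and $\rho_X=Q^2/2+K+V$. While $H\ge0$, both $\rho_X$ and $H$ are non-increasing:

$$\dot\rho_X=-3H(Q^2+2K),\qquad\dot H\le-\frac{Q^2+2K}{2M^2}.\tag{21}$$

The full potential (4) satisfies $-f\partial_\sigma V=W-V+\beta We^{-\chi}\ge-V$. Since $\ell\ge2f$,

$$\dot Q+3HQ=-\partial_\sigma V-\frac{2K}\ell\ge\frac1f\left(\frac{Q^2}2-\rho_X\right).\tag{22}$$

Suppose that at some time $t_r$

$$Q^2\ge8\rho_X,\qquad Q\ge24fH>0.\tag{23}$$

Then (22) gives $\dot Q\ge Q^2/4f$, and (23) continues to hold while $H\ge0$. If $H$ stayed non-negative, $Q$ would diverge within a time $4f/Q(t_r)$.

However, no divergence can occur while $H\ge0$. By (21), $\int(Q^2+2K)\,dt\le2M^2H(t_r)$, so the fields travel a finite distance in a finite time. The hyperbolic plane is complete, so they stay in a compact set, where $V$ is bounded. The kinetic energy $\rho_X-V$ is then bounded too. Hence $H$ changes sign within $4f/Q(t_r)$.

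The runaway of Sec. 4.3 reaches (23) while the reduced equations still hold. During the fall $Q^2/2\simeq\beta W\sinh\chi$ and $\rho_X\simeq(1+s)W$. The first condition is met at $\chi\simeq8$, where $\eta\chi\simeq0.08$ and $Q\simeq3\sqrt W\ll(F/f)\dot\phi$. At that point $Q\gtrsim FH$, so the second condition holds as well and $4f/Q<10^{-2}/H$. A homogeneous patch therefore stops expanding at

$$t_{\rm turn}<6.1/H_\Lambda.\tag{24}$$

From then on only the null energy condition is needed. It gives $\dot H\le-\rho_{\rm fluid}/2M^2$, and $\rho_{\rm fluid}$ grows at least as fast as $a^{-3}$. The scale factor reaches zero in finite time, whatever form the potential takes beyond the turning point.

## 5 Maximal CC

Four requirements constrain the model:

1. **Survival of our patch.** By (14) and (15), it suffices that $\alpha<0.39$. This condition involves no dimensionful parameter.

2. **Early dark energy.** In matter domination $\Omega_X=3F^2/M^2$. Planck limits a constant early dark energy fraction to less than $0.0036$ at 95% C.L. [13]. The benchmark gives $0.0025$.

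3. **No eternal inflation.** Eq. (20) holds for $\kappa\ge60$, independently of $\Lambda$. A region could escape only through a large quantum fluctuation of $\phi$, whose variance grows by $(H/2\pi)^2$ per e-fold. For the history of Sec. 7, a shift of even $0.01F$ has probability below $\exp(-10^8)$. Fewer than $e^{1000}$ Hubble volumes are ever produced, so the chance that any escapes is negligible.

4. **Validity of the effective theory.** We require that $H$ reach zero before the fall becomes too fast for (3) to describe.

Only the last requirement limits $\Lambda$. Late in the fall $V\simeq-Q^2/2$, while (8) shows that $K$ is smaller by a factor of order $f^2/F^2$. Then

$$\dot Q\simeq\frac{Q^2}{2f},\qquad\dot H\simeq-\frac{Q^2}{2M^2},$$

so $H+fQ/M^2$ is conserved. The fall cannot begin until $\epsilon<1.27$, which implies $H_\Lambda\le H<2.6H_\Lambda$. Taking $H\simeq H_\Lambda$, the rate at the turning point is

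$$\dot\chi\simeq\frac{M^2H_\Lambda}{f^2}.\tag{25}$$

This point lies at $\chi\simeq32$ for every $\Lambda$. Demanding $\dot\chi\le\Lambda_{\rm UV}/3$ gives

$$\Lambda_{\max}\simeq f\left(\frac{\Lambda_{\rm UV}}{\sqrt3M}\right)^{1/2}\simeq10^{12}\ {\rm GeV},\qquad H_{\max}\simeq2\times10^5\ {\rm GeV}.\tag{26}$$

Even then, the kinetic energy at the turning point is below $10^{-2}\Lambda_{\rm UV}^4$. The maximal vacuum energy is about $10^{36}$ times that allowed by (1).

## 6 Phenomenological Implications

Our patch has $H_\Lambda t_0=0.81$. By (20), any patch with a positive CC that survives to the same age has

$$\Lambda<3.2\,\Lambda_{\rm obs}.\tag{27}$$

A patch with a negative CC turns around by itself before $t=\pi/(3|H_\Lambda|)$. At any age, therefore, the patches that still expand have a vacuum energy of at most order $M^2/t^2$. In [6] the nucleation temperature is placed just below the present temperature of the hidden sector. Here no corresponding choice is made.

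The model has four further consequences:

1. **A small amount of early dark energy.** Rescaling the four scales in (5) together gives
$$\Lambda_{\max}\simeq10^{12}\ {\rm GeV}\left(\frac{\Omega_X}{0.0025}\right)^{3/4},$$
with $\Omega_X$ evaluated in matter domination. In the radiation era the benchmark energy density corresponds to $\Delta N_{\rm eff}\simeq0.025$. A limit on $\Omega_X$ stronger by a factor of $10^4$ would still allow $\Lambda_{\max}\simeq10^9$ GeV.

2. **No little hierarchy.** Vacuum energy from the Standard Model, or from new physics far above the LHC reach, lies within the range that is crunched away.

3. **No long vacuum-dominated era after reheating.** Sec. 4 does not depend on the origin of the vacuum energy. Thermal inflation or supercooling below $\Lambda_{\max}$ cannot have lasted more than about eight Hubble times in our past.

4. **A finite future.** By (15) and (24), our patch stops expanding at an age between 17 and about 105 Gyr.

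## 7 The Inflationary and Scanning Sectors

Primary inflation must not trigger the crunch. This is the purpose of the last term in (4). For $W>W_1$ both exponentials of $\sigma$ have positive coefficients, so $\sigma$ has a stable minimum even when $\phi$ is at rest.

Write $W_1=F^2H_1^2$, so that this protection lasts while $\tau<1/H_1$. We assume that inflation begins with $W\gg W_1$. During $\mathcal N$ e-folds at a Hubble rate $H_I$, slow roll increases $\tau^2$ by about $\mathcal N/3H_I^2$. We therefore need

$$H_{\max}\ll H_1\ll H_I\sqrt{3/\mathcal N}.\tag{28}$$

An example is $H_1=10^7$ GeV, $H_I=10^{10}$ GeV and $\mathcal N=300$, with prompt reheating. The field $\sigma$ is then heavy during inflation and settles at its minimum.

After reheating, $\phi$ starts nearly from rest. Neglecting the $W^2$ term in its motion, $\dot\phi=2Wt/5F$ initially, which means $\zeta=5$. By Eq. (A1), $\zeta$ cannot rise above 5. When $s$ first reaches 2 we thus have $\mathcal E_2\le4-6\ln(5/3)<0.94$. Since $\mathcal E_2$ decreases at constant $\epsilon$, $s$ stays above $0.39$ from then on and approaches 2. The centrifugal force is in place before the protection ends, and $\phi$ enters the neighborhood assumed in Sec. 3.3.

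For the scanning sector we use the counting of BCGV [6]. With a landscape tunneling rate per volume near its upper limit $H_0^4$, a period of $\mathcal N_s$ e-folds populates enough vacua if

$$\mathcal N_s\,e^{3\mathcal N_s}\frac{H_0^4}{H_I^4}\gtrsim\frac{\Lambda_{\max}^4}{\Lambda_{\rm obs}^4}.$$

Our parameters give $\mathcal N_s\simeq230$. Adding the last 60 e-folds is consistent with $\mathcal N=300$.

## 8 Discussion and Outlook

The weak-scale bound on crunching belongs to a trigger with a fixed low scale. A trigger that follows the ambient energy density is not subject to it. In the model presented here the barrier disappears classically, so no bounce action has to be estimated, and the completion of the transition follows from a local inequality.

The reach is now set by the cutoff of the crunching sector. If the potential has a minimum at a depth near $f^2\Lambda_{\rm UV}^2$, larger values of $\Lambda$ may crunch as well. Showing this would require following the oscillations about that minimum, which we have not done.

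Two limitations of [6] remain. Contributions above $\Lambda_{\max}^4$, including those from the cutoff of the crunching sector, must be removed by other physics, such as supersymmetry broken below $10^{12}$ GeV. We have not constructed that completion. Also, the mechanism explains why an old universe has a small CC, but not why we live in an old one.

## Appendix A: Bounds on the Tracking Field

Let a prime denote $d/d\ln a$, and put $k=s/(1+s)$. From (9), $(\ln v)'=\zeta-3$ and $(\ln\tau)'=k\zeta$. Hence

$$(\ln s)'=2(\zeta-3),\qquad(\ln\zeta)'=\epsilon-3k-(1-k)(\zeta-3).\tag{A1}$$

Differentiating (11),

$$\begin{aligned}\mathcal E_{s_0}'&=2(\zeta-3)(\ln\zeta)'+(3k-\epsilon)(\ln s)'-\epsilon'\ln\frac s{s_0}\\&=-\frac{2(\zeta-3)^2}{1+s}-\epsilon'\ln\frac s{s_0}.\end{aligned}\tag{A2}$$

For components with energy fractions $\Omega_i$ and $\epsilon_i=2,\frac32,0$, we have $\epsilon=\sum\Omega_i\epsilon_i$ and $\epsilon'=-2\sum\Omega_i(\epsilon_i-\epsilon)^2\le0$. So $\mathcal E_{s_0}$ does not increase while $s<s_0$.

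The first term of (11) is non-negative, which gives $\mathcal E_{s_0}\ge0$ at $s=s_0$. A solution with $s<s_0$ and $\mathcal E_{s_0}<0$ therefore never reaches $s_0$. Dropping that term from $\mathcal E_{s_0}<0$ gives the second inequality in (12).

Linearizing (A1) about (10), the deviation $\delta$ of $\ln s$ obeys

$$\delta''+(3-\epsilon)\delta'+2\epsilon(3-\epsilon)\delta=6\,\delta\epsilon.\tag{A3}$$

For radiation and matter, its free solutions oscillate with amplitude proportional to $a^{-(3-\epsilon)/2}$.

## Appendix B: The Test Function

Let $x_0$ be the comoving radius of the ball, $r=|\mathbf x|/x_0$ and $z=t-t_b$. We take

$$\Theta=A(z)B(r),\qquad A=\sin^4\pi z,\qquad B=(1-r^2)^4.$$

Then

$$D\Theta=B\left(\ddot A-3H\dot A-3\dot HA\right)-\frac{A\,\nabla_r^2B}{(ax_0)^2}.$$

The two terms are orthogonal in the norm (19), because $\int d^3r\,\nabla_r^2B=0$.

For the first term we need

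$$\int_0^1A\,dz=\frac38,\qquad\int_0^1\frac{\dot A^2}A\,dz=2\pi^2,\qquad\int_0^1\frac{\ddot A^2}A\,dz=48\pi^4.$$

On $I$ we have $|\dot H|\le2(H^2-1)<0.021$. By the triangle inequality, the norm of this term is at most

$$\sqrt{128}\,\pi^2+3(1.005)\frac{4\pi}{\sqrt3}+0.063<134.$$

For the second term, $\nabla_r^2B=24(1-r^2)^2(3r^2-1)$, so

$$\frac{\int r^2(\nabla_r^2B)^2/B\;dr}{\int r^2B\,dr}=\frac{576\cdot44/105}{128/3465}=6534.$$

Also $(ax_0)^{-4}\le(6/5)^4e^{c(1-z)}$ with $c=4.02$, and

$$\frac83\int_0^1e^{c(1-z)}A\,dz=\frac{e^c-1}c\,\frac{64\pi^4}{(c^2+4\pi^2)(c^2+16\pi^2)}<8.77.$$

The norm of the second term is thus below $[6534\,(6/5)^4\,8.77]^{1/2}<345$. Altogether,

$$\|D\Theta\|<\sqrt{134^2+345^2}<371.$$

## Appendix C: Radiative Stability

For $V=0$ the theory has an $SL(2,\mathbb R)$ symmetry that acts transitively on field space. We assume that the other sectors and the physics at the cutoff respect it. Loops, including graviton loops, then generate no field-dependent potential.

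The coefficients in (4) are the only spurions. Under shifts of $\phi$ they transform so as to compensate $e^{-\phi/F}$ or $e^{-2\phi/F}$. Up to logarithms, any generated potential therefore has the form

$$\delta V={\rm const}+W\,U_1(\sigma)+W^2U_2(\sigma)+\dots$$

The constant is part of $\Lambda^4$. Every other term falls at least as fast as $W$, so none comes to dominate at late times.

At one loop the term linear in $W$ follows from

$$\delta V\simeq\frac{\Lambda_{\rm UV}^2}{32\pi^2}\left(\partial_\sigma^2-\frac1\ell\partial_\sigma+e^{2\sigma/\ell}\partial_\phi^2\right)V.$$

Each exponential in $V$ is an eigenfunction of the first two operators. They shift $\beta$ by a relative amount $\Lambda_{\rm UV}^2/32\pi^2f^2\simeq0.05$. The third changes the shape of $V$ by about $10^{-7}$. Terms of higher order in $V$ are suppressed by $\partial_\sigma^2V/\Lambda_{\rm UV}^2$, which is small under the fourth requirement of Sec. 5.

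The same symmetry forces couplings to ordinary matter to involve two derivatives of the fields or a factor of $W$. They give no appreciable fifth force.

## Appendix D: Approximations and Caveats

- **Expansion parameters.** Secs. 4.1–4.3 use the reduced equations. On the scaling solutions $|\chi_*|<2.8$, and the neglected terms in (7) are each at most 6%. They reach about 15% briefly during the fall. By comparison, the bound on $s$ today exceeds $\alpha$ by over 50%, and $2\mu^2$ exceeds its required value by 40%. The step from (23) to collapse is exact.

- **Inhomogeneous collapse.** Eq. (20) allows any state of $\sigma$, but Sec. 4.4 assumes homogeneity. The final stage lasts less than $10^{-2}/H$, so it applies locally to fields that are smooth on that scale. For rougher configurations we have not solved Einstein's equations. We regard the future of a runaway as lost to the crunch, as [6] does for a nucleated bubble.

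- **Thermal history.** We modeled each patch by radiation, matter and a constant $\Lambda$. Mass thresholds cause temporary dips in $\epsilon$, the largest in the Standard Model being about $0.15$ at the QCD crossover. By (A3) this changes $\ln s$ by roughly $0.3$. The available margins are $\ln(9/4)$ upward and $\ln8$ downward.

- **Quantum gravity.** Technical naturalness is a perturbative statement. Non-perturbative gravity is expected to break global symmetries [14]. As in quintessence models, we assume that this breaking is small enough to neglect. The conformal sector of [6] does not need this assumption.

## References

[1] S. Weinberg, Rev. Mod. Phys. 61 (1989) 1.

[2] S. Weinberg, Phys. Rev. Lett. 59 (1987) 2607.

[3] L. F. Abbott, Phys. Lett. B 150 (1985) 427.

[4] L. Alberte, P. Creminelli, A. Khmelnitsky, D. Pirtskhalava and E. Trincherini, arXiv:1608.05715.

[5] P. W. Graham, D. E. Kaplan and S. Rajendran, arXiv:1902.06793.

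[6] I. M. Bloch, C. Csáki, M. Geller and T. Volansky, arXiv:1912.08840.

[7] C. Csáki, R. T. D'Agnolo, M. Geller and A. Ismail, arXiv:2007.14396; R. T. D'Agnolo and D. Teresi, arXiv:2106.04591; C. Csáki, A. Ismail, M. Ruhdorfer and J. Tooby-Smith, arXiv:2210.02456.

[8] C. Wetterich, Nucl. Phys. B 302 (1988) 668; E. J. Copeland, A. R. Liddle and D. Wands, gr-qc/9711068; P. G. Ferreira and M. Joyce, astro-ph/9711102.

[9] A. J. Tolley and M. Wyman, arXiv:0910.1853; X. Dong, B. Horn, E. Silverstein and A. Westphal, arXiv:1011.4521. For kinetically coupled quintessence, see M. Cicoli, G. Dibitetto and F. G. Pedro, arXiv:2007.11011.

[10] S. Renaux-Petel and K. Turzyński, arXiv:1510.01281.

[11] G. Felder, A. Frolov, L. Kofman and A. Linde, hep-th/0202017; N. Kaloper and A. Padilla, arXiv:1409.7073.

[12] E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. 234 (2001) 1.

[13] Planck Collaboration, arXiv:1502.01590.

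[14] R. Kallosh, A. Linde, D. Linde and L. Susskind, hep-th/9502069.
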